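\documentclass[11pt,a4paper]{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=1.2in]{geometry}
\usepackage{lmodern}
\usepackage{mathtools,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem*{definition*}{Definition}

\let\le\leqslant
\let\ge\geqslant
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\DeclareMathOperator{\Var}{Var}

\begin{document}

\title{A subquadratic bound on the list packing number}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The list packing number of a graph is the least $m$ such that, whenever each vertex receives a list of $m$ colours, the lists can be split into $m$ disjoint proper colourings. Cambie, Cames van Batenburg, Davies and Kang conjectured that it is at most a constant multiple of the list chromatic number $k$, and they bounded it by an exponential function of $k$.

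We prove that it is $O(k^{3/2}\log k)$ for every graph. The proof combines a structure theorem for $k$-choosable graphs, a variational argument that finds well-distributed independent sets in certain bipartite graphs, and an absorber that tolerates vertices of arbitrarily large degree.
\end{abstract}

\section{Introduction}

Suppose that we can always draw up a conflict-free timetable, provided that each participant names $k$ acceptable slots. We are now asked for a rota: a sequence of timetables in which all participants get each of their named slots exactly once. How many slots must they name? This paper shows that the answer is polynomial in $k$, whatever the pattern of conflicts.

In the language of graphs, an \emph{$m$-list-assignment} $L$ of $G$ gives each vertex $v$ a set $L(v)$ of $m$ colours. A \emph{proper $L$-colouring} selects a colour from each list so that adjacent vertices get different colours. The graph is \emph{$k$-choosable} if every $k$-list-assignment has such a colouring, and the least such $k$ is the \emph{list chromatic number} $\chi_\ell(G)$. For an $m$-list-assignment $L$, a \emph{proper $L$-packing} consists of proper $L$-colourings $c_1,\dots,c_m$ with $\{c_1(v),\dots,c_m(v)\}=L(v)$ for every $v$. The \emph{list packing number} $\chi^\star_\ell(G)$ is the least $m$ for which every $m$-list-assignment has one.

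Following a suggestion of Alon, Fellows and Hare~\cite{AFH}, this parameter was first studied by Cambie, Cames van Batenburg, Davies and Kang~\cite{CCDK}. Their central question is the List Packing Conjecture.

\begin{conjecture}[\cite{CCDK}]\label{conj:main}
The ratio $\chi^\star_\ell(G)/\chi_\ell(G)$ is bounded over all graphs $G$.
\end{conjecture}

They proved that $\chi^\star_\ell(G)$ is at most twice the degeneracy of $G$. By a theorem of Alon~\cite{Alo93,Alo00}, this gives $\chi^\star_\ell(G)\le 2^{O(\chi_\ell(G))}$. There has since been much progress on bounds in terms of the maximum degree~\cite{CCDK2,Zha2}, on bipartite graphs~\cite{Zha1}, and on sparse graphs~\cite{CCZ}. To our knowledge, however, the exponential bound has not been improved in the literature, and Conjecture~\ref{conj:main} is described as completely open in~\cite{CCZ}. Our main result is the following.

\begin{theorem}\label{thm:main}
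There is an absolute constant $C$ such that every graph $G$ with $\chi_\ell(G)=k\ge2$ satisfies
\[
\chi^\star_\ell(G)\le C\,k^{3/2}\log k .
\]
\end{theorem}

\noindent
This does not decide Conjecture~\ref{conj:main}. It does show that the two parameters are polynomially related, and that their ratio is $O(\sqrt k\log k)$.

From lists of size $m$ one can greedily remove $m-k+1$ disjoint colourings, so the whole difficulty lies in the last $k-1$. As in~\cite{CCDK}, we picture at each vertex an $m\times m$ array. Its rows are the \emph{indices} $1,\dots,m$ of the colourings, and its columns are the colours of the list. A packing selects a transversal of every array so that adjacent vertices never select the same cell. Choosability can be applied to these arrays in two directions. We may fix an index and let every vertex offer $k$ colours, or fix a colour and let every vertex offer $k$ indices. Either way each vertex is granted one of its offers, without conflicts, but we have no say in which one. We need both kinds of operation, and the problem is to stop them from interfering with each other.

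A $k$-choosable graph can have arbitrarily large maximum degree, so we first locate the edges responsible for this.

\begin{theorem}\label{thm:levels}
Let $k\ge4$ and let $G$ be $k$-choosable. There is a function $h:V(G)\to\{0,1,2,\dots\}$ such that every vertex $v$ has
\begin{enumerate}[label=\textup{(\roman*)}]
\item fewer than $k$ neighbours $u$ with $h(u)\ge h(v)+2$, and
\item at most $k^{11k}$ neighbours $u$ with $h(u)\ge h(v)-1$.
\end{enumerate}
\end{theorem}

\noindent
We call $h(v)$ the \emph{level} of $v$. An edge is \emph{near} if the levels of its ends differ by at most one, and \emph{far} otherwise. The near edges form a graph of bounded degree. Along them, the two kinds of operation are kept apart by the next result.

\begin{theorem}\label{thm:lines}
Let $\Gamma$ be a bipartite graph with sides $U,U'$ and maximum degree at most $\Delta$, where $\Delta\ge2$. Suppose that each vertex $s$ has a label $(i(s),c(s))$, and that adjacent vertices have equal labels. Suppose that $U$ is partitioned into \emph{rows}, on each of which $i$ is constant and $c$ is injective, and that $U'$ is partitioned into \emph{columns}, on each of which $c$ is constant and $i$ is injective.

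If every row and every column has at least $20000\log\Delta$ vertices, then $\Gamma$ has an independent set containing at least a $1/40$ fraction of every row and of every column.
\end{theorem}

\noindent
Some hypothesis on the labels is necessary. Without one, the statement would imply the conjecture of Alon and Krivelevich~\cite{AK} that bipartite graphs are $O(\log\Delta)$-choosable, which Yu and Yu~\cite{YY} have recently disproved.

The far edges form a $(k-1)$-degenerate graph. The closest earlier tool for such edges is due to Cambie, Cames van Batenburg and Zhu~\cite{CCZ}: adding a $d$-degenerate graph multiplies the list packing number by at most $2d$. Here that would cost a factor of order $k$, and so could not give a subquadratic bound. We pay only a factor of order $\sqrt k$, as follows. For each of its colours, a vertex reserves two \emph{windows} of $\sqrt k$ indices. Its neighbours far below it respect these reservations. Its neighbours far above it cannot, since they have too many neighbours to listen to. Instead they announce in advance when they might use each colour, and they use it at most once. This lets the vertex place its windows so that at least half of each survives.

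\subsection{Basic terminology}

Graphs are finite and simple, logarithms are natural, and $[m]=\{1,\dots,m\}$. We use throughout that subgraphs of a $k$-choosable graph are $k$-choosable, and that the lists may be arbitrary sets of size at least $k$. For self-adjoint operators, $A\preceq B$ means that $B-A$ is positive semidefinite. We have not optimised any constants.

\subsection{Outline of the paper}

Section~\ref{sec:levels} proves Theorem~\ref{thm:levels}, and Section~\ref{sec:lines} proves Theorem~\ref{thm:lines}. Section~\ref{sec:absorb} reduces packing to the existence of an absorber. Section~\ref{sec:reserve} builds the absorber and completes the proof of Theorem~\ref{thm:main}. Table~\ref{table:overview} summarises these steps.

\begin{table}[htb]
\centering
\begin{tabular}{|c||c|}
\hline
Statement & Where \\ \hline\hline
$\chi^\star_\ell(G)=O(k^{3/2}\log k)$ if $G$ is $k$-choosable & Thm.~\ref{thm:main}; Sec.~\ref{sec:reserve}\\ \hline\hline
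Levels with near degree $k^{O(k)}$ and far up-degree below $k$ & Thm.~\ref{thm:levels}; Sec.~\ref{sec:levels}\\ \hline
Independent sets meeting rows and columns of size $O(\log\Delta)$ & Thm.~\ref{thm:lines}; Sec.~\ref{sec:lines}\\ \hline
A $k$-absorber yields a packing & Lem.~\ref{lem:absorb}; Sec.~\ref{sec:absorb}\\ \hline
\end{tabular}
\caption{The main result and its three ingredients.}
\label{table:overview}
\end{table}

\subsection{Further preliminaries}

Apart from the spectral theorem and Chebyshev's inequality, we need only the following standard Chernoff bound: a binomial random variable $X$ satisfies
\begin{equation}\label{eq:chernoff}
\PP(X\le \EE X/2)\le \exp(-\EE X/8).
\end{equation}

\section{Levels}\label{sec:levels}

Our starting point is that in a $k$-choosable graph few vertices can have $k$ neighbours in a given set. The argument is a randomised form of the classical proof that $K_{k,k^k}$ is not $k$-choosable~\cite{ERT}, in the spirit of Alon~\cite{Alo93,Alo00}. Density conditions of a similar kind were used for defective colouring by Ossona de Mendez, Oum and Wood~\cite{OOW}.

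\begin{lemma}\label{lem:sparse}
Let $k\ge4$, let $G$ be $k$-choosable, and put $K=k^{3k}$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item For every $S\subseteq V(G)$, at most $K|S|$ vertices have $k$ or more neighbours in $S$.
\item Every subgraph of $G$ on $n$ vertices has at most $8kKn$ edges.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $T$ be the set of vertices outside $S$ with at least $k$ neighbours in $S$, and fix $k$ such neighbours for each of them. A uniformly random map $f:S\to[k]$ is injective on a given $k$-set with probability $k!/k^k\ge e^{-k}$. So we can fix $f$ and $T'\subseteq T$, with $|T'|\ge e^{-k}|T|$, such that $f$ is injective on the chosen neighbours of each $v\in T'$.

Give each $u\in S$ the list $\{f(u)\}\times[k]$. Independently give each $v\in T'$ the list $\{(1,a_1),\dots,(k,a_k)\}$, with $(a_1,\dots,a_k)$ uniform in $[k]^k$. For a fixed choice of colours on $S$, the chosen neighbours of $v$ use up the list of $v$ with probability $k^{-k}$, independently for different $v$. As $G$ is $k$-choosable, in every outcome one of the $k^{|S|}$ choices uses up no list. Hence
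\[
1\le k^{|S|}\exp\bigl(-k^{-k}|T'|\bigr).
\]
Thus $|T|\le (ek)^k(\log k)|S|$, and so $|S|+|T|\le K|S|$.

(b) It suffices to rule out a subgraph $H$ of minimum degree at least $8kK$. Put each vertex of $H$ into $S$ independently with probability $1/(4K)$. The number of neighbours in $S$ of a vertex of $H$ is binomial with mean at least $2k\ge8$. By Chebyshev's inequality it is at least $k$ with probability at least $1/2$. So the expected number of vertices with $k$ or more neighbours in $S$ is at least $|V(H)|/2$. By (a) it is at most $K\,\EE|S|=|V(H)|/4$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:levels}]
Put $d=8kK$, $\theta=4K$ and $\Delta=8d\theta^2$, so that $\Delta=1024k^{9k+1}\le k^{11k}$. Start with all vertices at level $0$. At any moment let $V_j$ be the set of vertices of level at least $j$, so $V_{-1}=V_0=V(G)$. As long as some vertex, of level $j$ say, has at least $k$ neighbours in $V_{j+2}$ or more than $\Delta$ neighbours in $V_{j-1}$, raise its level to $j+1$. We only have to show that this process stops.

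The sets $V_j$ never shrink, so the reason for which a vertex entered $V_{j+1}$ remains valid. By the two parts of Lemma~\ref{lem:sparse}, at every moment
\[
|V_{j+1}|\le K|V_{j+2}|+\frac{2d}{\Delta}|V_{j-1}|\qquad(j\ge0).
\]
Writing $a_j=\theta^j|V_j|$, this says that $a_{j+1}\le (a_{j+2}+a_{j-1})/4$. The sequence $(a_j)_{j\ge-1}$ is eventually zero, and the inequality shows that its maximum is not attained at a positive index. Hence $a_j\le|V(G)|$ for all $j$. No level therefore exceeds $\log_\theta|V(G)|$, and the process stops.
\end{proof}

\section{Rows and columns}\label{sec:lines}

Throughout this section $\Gamma$ is as in Theorem~\ref{thm:lines}. We refer to its vertices as \emph{slots}, and to its rows and columns as \emph{lines}. Each edge inherits the common label of its ends.

We will relax the choice of an independent set to a continuous problem, and show that a fractional optimum can always be improved to second order. The idea of moving in a direction that preserves all constraints to first order comes from discrepancy theory~\cite{BF,LM,BDG}. Here there may be far more lines than labels, so the existence of a useful direction needs a separate argument.

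Let $\mu$ be a probability distribution with full support on the edges of some subgraph of $\Gamma$. For a slot $s$ or a line $x$, write $\mu(s)$ or $\mu(x)$ for the mass of the edges meeting it. On $L^2(\mu)$, let $S$ and $S'$ be the conditional expectations given the end of the edge in $U$ and in $U'$, respectively. Let $P$ and $P'$ be the conditional expectations given the row and the column that the edge meets. These are orthogonal projections, with $P\preceq S$ and $P'\preceq S'$. Put
\[
M=2-S-S',\qquad Q=P+P',
\]
so that $0\preceq M\preceq 2-Q\preceq2$.

\begin{lemma}\label{lem:direction}
Let $0<\eta\le1/32$, and suppose that $\mu(s)\le\eta\mu(x)$ whenever the slot $s$ lies in the line $x$. Then there is a nonzero $\tau\in L^2(\mu)$ with
\[
P\tau=P'\tau=0\qquad\text{and}\qquad\langle\tau,M\tau\rangle\le100\eta\|\tau\|^2 .
\]
\end{lemma}

\begin{proof}
Suppose that $\zeta$ is supported on edges with one value of $c$. In each row, such edges meet at most one slot, so the Cauchy--Schwarz inequality gives $\|P\zeta\|^2\le\eta\|\zeta\|^2$. Moreover, $P'\zeta$ is supported on the same value of $c$. The same holds with $i$ in place of $c$ and with $P,P'$ exchanged.

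Call a function \emph{pure} if it is supported on edges with one label. For a pure unit vector $\xi$ we obtain
\begin{equation}\label{eq:pure}
\langle\xi,Q\xi\rangle\le2\eta,\qquad
\langle\xi,Q(1-Q)^2\xi\rangle=\|PP'\xi\|^2+\|P'P\xi\|^2\le2\eta^2,
\end{equation}
where the equality uses $P(1-Q)=-PP'$ and $P'(1-Q)=-P'P$.

Both $S$ and $S'$ preserve the space of functions supported on any given label. Hence $M$ has an orthonormal eigenbasis of pure vectors. Let $\xi_1,\dots,\xi_N$ be those of its members whose eigenvalue is at most $2\eta$. For an interval $\mathcal I$, let $\Pi_{\mathcal I}$ be the orthogonal projection onto the span of the eigenvectors of $Q$ with eigenvalue in $\mathcal I$.

\begin{claim}\label{clm:rank}
We have $N\ge1$, and $\Pi_{(0,\eta]}$ has rank at most $4\eta N$.
\end{claim}

\begin{proof}
Let $r$ be the rank of $\Pi_{[2-\eta,2]}$. Constant functions have eigenvalue $2$, so $r\ge1$. A unit vector $\phi$ in the range of this projection satisfies $\langle\phi,M\phi\rangle\le\langle\phi,(2-Q)\phi\rangle\le\eta$, and therefore $\sum_j\langle\phi,\xi_j\rangle^2\ge1/2$. Sum this over an orthonormal basis of the range. Using $\Pi_{[2-\eta,2]}\preceq Q$ and~\eqref{eq:pure}, we get
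\[
\frac r2\le\sum_{j=1}^N\langle\xi_j,\Pi_{[2-\eta,2]}\xi_j\rangle\le2\eta N .
\]
Next, we use two identities that hold for any pair of orthogonal projections (compare~\cite{Hal}):
\[
Q(P-P')=(P-P')(2-Q),\qquad (P-P')^2=Q(2-Q).
\]
They show that, for $0<\lambda<2$, the operator $P-P'$ maps the $\lambda$-eigenspace of $Q$ injectively into the $(2-\lambda)$-eigenspace. So $\Pi_{(0,\eta]}$ has rank at most $r\le4\eta N$.
\end{proof}

Every $\lambda\in(\eta,2]$ satisfies $1\le2\lambda+4\lambda(1-\lambda)^2/\eta$, as one sees by treating $\lambda\ge1/2$ and $\lambda<1/2$ separately. By~\eqref{eq:pure}, it follows that $\|\Pi_{(\eta,2]}\xi_j\|^2\le12\eta$ for each $j$. Put $\Pi=\Pi_{(0,2]}$. Together with Claim~\ref{clm:rank}, this gives
\[
\sum_{j=1}^N\|\Pi\xi_j\|^2\le4\eta N+12\eta N .
\]
Choose $\xi$ among the $\xi_j$ with $\|\Pi\xi\|^2\le16\eta$, and let $\tau=\xi-\Pi\xi$. Then $Q\tau=0$, so $P\tau=P'\tau=0$. Also $\|\tau\|^2\ge1-16\eta\ge1/2$. Finally,
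\[
\|M^{1/2}\tau\|\le\|M^{1/2}\xi\|+\sqrt2\,\|\Pi\xi\|\le5\sqrt{2\eta},
\]
and hence $\langle\tau,M\tau\rangle\le50\eta\le100\eta\|\tau\|^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lines}]
Put $R=2\log\Delta$, and define a continuous nonincreasing function by
\[
\psi(z)=\begin{cases}1& \text{if } -\infty\le z\le-R,\\ (1-z/R)^2/4&\text{if } -R\le z\le R,\\ 0&\text{if } z\ge R.\end{cases}
\]
On $(-R,R)$ we have $\psi'=-\sqrt\psi/R$ and $\psi''=1/(2R^2)$, so
\begin{equation}\label{eq:psi}
\frac{\psi}{R}\le|\psi'|\le\frac1R,\qquad \psi''\ge\frac{|\psi'|}{2R}.
\end{equation}
Let $\sigma_s=1$ for $s\in U$, and $\sigma_s=-1$ for $s\in U'$.

A \emph{state} $(J,Z,y)$ consists of an independent set $J$, a set $Z$ of \emph{active} slots that are neither in $J$ nor adjacent to $J$, and a real number $y_f$ for each edge $f$ of $\Gamma[Z]$. The \emph{load} of $s\in Z$ is
\[
z_s=\log\sum_{f\ni s}\exp(\sigma_sy_f),
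\]
where the sum is over edges of $\Gamma[Z]$, and $z_s=-\infty$ if there are none. Note that $z_s+z_{s'}\ge0$ for adjacent active slots $s,s'$. The \emph{score} of a line $x$ is
\[
\Psi_x=|J\cap x|+\sum_{s\in Z\cap x}\psi(z_s).
\]
A line $x$ is \emph{finished} if $|J\cap x|\ge|x|/40$. The state is \emph{good} if $\Psi_x>|x|/20$ for every unfinished line $x$.

The state with $J=\varnothing$, $Z=V(\Gamma)$ and $y=0$ is good, since all loads are at most $R/2$ and $\psi(R/2)=1/16$. Choose a good state with $|Z|$ as small as possible. If $Z$ is empty, then every line is finished and $J$ is the set we want. Suppose then that $Z\ne\varnothing$. Fix $J$ and $Z$, and let $\Omega$ be the set of vectors $y$ for which $(J,Z,y)$ is good.

\begin{claim}\label{clm:interior}
No finished line contains an active slot, and $-R<z_s<R$ for all $y\in\Omega$ and $s\in Z$.
\end{claim}

\begin{proof}
Deleting a slot from $Z$ does not increase any other load. So if $s\in Z$ lies in a finished line or has $z_s\ge R$, deleting it leaves a good state, contrary to minimality. Now suppose that $z_s\le-R$. An active neighbour of $s$ would have load at least $R$, so there is none. We can therefore move $s$ from $Z$ to $J$ without changing any score, again contrary to minimality.
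\end{proof}

In particular every active slot has an active neighbour, and $|y_f|<R$ on $\Omega$. So $\Omega$ is a nonempty bounded open set, on which the scores are smooth. The function
\[
F(y)=\prod_{x\text{ unfinished}}\bigl(\Psi_x-|x|/20\bigr)
\]
is continuous, positive on $\Omega$, and zero on the boundary of $\Omega$. Fix a point $y\in\Omega$ at which it is maximal. For unfinished lines $x$, and for edges $f$ at an active slot $s$, put
\[
\omega_x=\frac1{\Psi_x-|x|/20}>0,\qquad \pi_s(f)=\exp(\sigma_sy_f-z_s).
\]
Thus $\pi_s$ is a probability distribution on the edges at $s$.

Let $f=ss'$ be an edge of $\Gamma[Z]$, with $s$ in the row $x$ and $s'$ in the column $x'$. The equation $\partial\log F/\partial y_f=0$ reads
\[
\omega_x|\psi'(z_s)|\,\pi_s(f)=\omega_{x'}|\psi'(z_{s'})|\,\pi_{s'}(f).
\]
Write this common positive value as $\kappa\mu(f)$, where $\kappa>0$ is chosen so that $\mu$ is a probability distribution. For an active slot $s$ in a line $x$ we then have
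\begin{equation}\label{eq:mu}
\kappa\mu(s)=\omega_x|\psi'(z_s)|,\qquad \mu(f\mid s)=\pi_s(f).
\end{equation}
The line $x$ is unfinished, so $\sum_{s\in Z\cap x}\psi(z_s)>|x|/40$. By~\eqref{eq:psi} and~\eqref{eq:mu},
\[
\frac{\mu(s)}{\mu(x)}\le\frac{40}{|x|}\le\frac1{250R}=:\eta .
\]
As $\eta\le1/32$, Lemma~\ref{lem:direction} applies. Let $\tau$ be the function it provides.

We differentiate at $y$ in the direction $\tau$, writing dots for derivatives. For each active slot,
\[
\dot z_s=\sigma_s\EE_\mu[\tau\mid s],\qquad \ddot z_s=\Var_\mu(\tau\mid s).
\]
The sign $\sigma_s$ is constant on each line. So by~\eqref{eq:mu}, $\omega_x\dot\Psi_x=\pm\kappa\mu(x)\EE_\mu[\tau\mid x]$, which vanishes because $P\tau=P'\tau=0$. The second derivative of $\log F$ is therefore $\sum_x\omega_x\ddot\Psi_x$. By~\eqref{eq:psi} and~\eqref{eq:mu},
\begin{align*}
\frac1\kappa\sum_x\omega_x\ddot\Psi_x
&\ge\sum_{s\in Z}\mu(s)\Bigl(\frac1{2R}\EE_\mu[\tau\mid s]^2-\Var_\mu(\tau\mid s)\Bigr)\\
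&=\frac1{2R}\bigl(2\|\tau\|^2-\langle\tau,M\tau\rangle\bigr)-\langle\tau,M\tau\rangle\\
&\ge\Bigl(\frac1{2R}-100\eta\Bigr)\|\tau\|^2=\frac{\|\tau\|^2}{10R}>0,
\end{align*}
where the last line uses $\langle\tau,M\tau\rangle\le100\eta\|\tau\|^2\le\|\tau\|^2$. This contradicts the maximality of $F(y)$.
\end{proof}

\section{Absorbers}\label{sec:absorb}

We now describe a structure that can take up whatever colours are left over at the end of a packing. It plays the role that robustly matchable graphs play in Montgomery's absorption method~\cite{Mon}. The way in which we use choosability, making offers and accepting an adversarial reply, is that of Waiter--Client games~\cite{BHKL}.

\begin{definition*}
Let $L$ be an $m$-list-assignment of $G$ and let $I\subseteq[m]$. A \emph{$k$-absorber} on $I$ is a family of sets $H_v\subseteq I\times L(v)$, $v\in V(G)$, each viewed as a bipartite graph between $I$ and $L(v)$, such that
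\begin{enumerate}[label=\textup{(A\arabic*)}]
\item\label{A1} $H_u\cap H_v=\varnothing$ for every edge $uv$ of $G$;
\item\label{A2} each $H_v$ has a matching that covers $I$;
\item\label{A3} every $X\subseteq L(v)$ with $|X|\le k$ has at least $|X|$ neighbours in $H_v$.
\end{enumerate}
\end{definition*}

\begin{lemma}\label{lem:absorb}
If $G$ is $k$-choosable and $L$ has a $k$-absorber, then $G$ has a proper $L$-packing.
\end{lemma}

\begin{proof}
We choose the colourings $c_i$ with $i\notin I$ one at a time. Let $F_v$ be the set of colours of $L(v)$ not yet used at $v$. We maintain the property that $H_v$ has a matching of $I$ into $F_v$. It holds initially by~\ref{A2}.

Suppose that some index $i\notin I$ remains, so that $|F_v|>|I|$. Fix a matching of $I$ into $F_v$ and an unmatched colour $c_0\in F_v$. Let $X\subseteq F_v$ be the set of colours that can be reached from $c_0$ by alternating paths, including $c_0$. Every neighbour of $X$ is matched to a colour of $X\setminus\{c_0\}$. So $X$ has fewer than $|X|$ neighbours, and $|X|>k$ by~\ref{A3}. For each $c\in X$, switching along an alternating path gives a matching of $I$ into $F_v\setminus\{c\}$. Use $X$ as the list of $v$, and let $c_i$ be a proper colouring of $G$ from these lists. The property is preserved.

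At the end $|F_v|=|I|$, so $H_v$ has a perfect matching between $I$ and $F_v$. For $i\in I$, let $c_i(v)$ be the colour matched to $i$. These colourings are proper by~\ref{A1}, and they complete the packing.
\end{proof}

\section{Reservations}\label{sec:reserve}

It remains to construct an absorber.

\begin{proposition}\label{prop:absorber}
Let $t$ be a sufficiently large integer, and put
\[
k=t^2,\qquad b=220000\,k\lceil\log k\rceil,\qquad m=1280\,bt .
\]
Then every $m$-list-assignment $L$ of a $k$-choosable graph $G$ has a $k$-absorber.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $k'$ be the least perfect square that is at least $k$ and is large enough for Proposition~\ref{prop:absorber}. Then $G$ is $k'$-choosable and $k'=O(k)$. Proposition~\ref{prop:absorber} and Lemma~\ref{lem:absorb}, applied with $k'$, give $\chi^\star_\ell(G)=O(k^{3/2}\log k)$.
\end{proof}

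\begin{proof}[Proof of Proposition~\ref{prop:absorber}]
Fix levels $h$ as in Theorem~\ref{thm:levels}. A neighbour $u$ of $v$ with $h(u)\ge h(v)+2$ is a \emph{parent} of $v$. Each vertex has fewer than $k$ parents, and each far edge joins a vertex to one of its parents.

Let $I=[4bt]\subseteq[m]$, and divide $I$ into $4b$ \emph{windows} of $t$ indices each. We group the windows in two ways. First, we group them into $4b/t$ \emph{periods} of $t$ windows each, so that a period contains $k$ indices. Write $p(w)$ for the period of the window $w$. Second, we group them into four \emph{blocks} of $b$ windows each. Two of the blocks are allotted to the vertices of even level, and the other two to the vertices of odd level. Write $W_1(v)$ and $W_2(v)$ for the two blocks allotted to $v$. Finally, put
\[
\Lambda=\frac m{80k}=\frac{16b}{t}.
\]
This is an integer, and $\Lambda\le k$ because $t$ is large.

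\begin{claim}\label{clm:split}
There are sets $A(v,w)\subseteq L(v)$, for each vertex $v$ and window $w$, and sets $B_j(v,c)\subseteq W_j(v)$, for each vertex $v$, colour $c\in L(v)$ and $j\in\{1,2\}$, with the following properties. They satisfy $|A(v,w)|\ge m/40$ and $|B_j(v,c)|\ge b/40$. Moreover, if $uv$ is a near edge, then we never have both $c\in A(v,w)$ and $w\in B_j(u,c)$.
\end{claim}

\begin{proof}
Build a bipartite graph $\Gamma$ as follows. For each $v$ and $w$ it has a row, with one slot labelled $(w,c)$ for each $c\in L(v)$. For each $v$, $c\in L(v)$ and $j$ it has a column, with one slot labelled $(w,c)$ for each $w\in W_j(v)$. A slot in a row of $v$ is adjacent to a slot in a column of $u$ if they have the same label and $uv$ is a near edge. The maximum degree is at most $\Delta=k^{11k}$, and every line has at least $b\ge20000\log\Delta$ slots. The independent set from Theorem~\ref{thm:lines} gives the required sets.
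\end{proof}

Next, each vertex $v$ makes two kinds of commitment. It partitions $L(v)$ into \emph{pools} $T(v,p)$, one for each period $p$. And for each $c\in L(v)$ and $j\in\{1,2\}$ it \emph{reserves} one window $w_j(v,c)\in B_j(v,c)$ for $c$. Given these commitments, let
\[
A'(v,w)=\{c\in A(v,w):\text{no parent of $v$ reserves $w$ for $c$}\}.
\]

\begin{claim}\label{clm:reserve}
The pools and reservations can be chosen so that the following hold for every vertex $v$.
\begin{enumerate}[label=\textup{(R\arabic*)}]
\item\label{R1} The vertex $v$ reserves each window for at most $\Lambda$ colours.
\item\label{R2} The pairs $(w_1(v,c),w_2(v,c))$, for $c\in L(v)$, are all distinct.
\item\label{R3} If $v$ reserves $w$ for $c$, then no neighbour of $v$ reserves $w$ for $c$.
\item\label{R4} If $v$ reserves $w$ for $c$, then at most $t/2$ parents $u$ of $v$ have $c\in T(u,p(w))$.
\item\label{R5} For every window $w$, we have $|A'(v,w)\cap T(v,p(w))|\ge2k$.
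\end{enumerate}
\end{claim}

\begin{proof}
We treat the levels from the highest to the lowest. When we reach a level, all parents of its vertices have already made their commitments.

We begin with the pools of a vertex $v$ on the current level. By~\ref{R1} for its parents, $|A'(v,w)|\ge m/40-k\Lambda=m/80$ for every $w$. Put each colour of $L(v)$ into the pool of a uniformly random period, independently. Then $|A'(v,w)\cap T(v,p(w))|$ is binomial with mean at least
\[
\frac m{80}\cdot\frac t{4b}=4k .
\]
By~\eqref{eq:chernoff}, the probability that~\ref{R5} fails at $v$ is at most $4b\,e^{-k/2}<1$. So we can fix pools for $v$ that satisfy~\ref{R5}.

The reservations on the current level are made first for $j=1$ and then for $j=2$, in each case one colour $c$ at a time. Let $v$ be a vertex on this level with $c\in L(v)$. We discard from $B_j(v,c)$ the following windows $w$.
\begin{itemize}
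\item Those that $v$ has already reserved for $\Lambda$ colours. There are at most $m/\Lambda=80k$ of them.
\item If $j=2$, those for which $(w_1(v,c),w)$ is already the pair of another colour of $v$. By~\ref{R1} there are at most $\Lambda\le k$ of them.
\item Those that a parent of $v$ reserves for $c$. Each parent reserves at most one window of a given block for $c$, so there are fewer than $k$ of them.
\item Those for which more than $t/2$ parents $u$ have $c\in T(u,p(w))$. Each parent has $c$ in at most one pool. So this happens in fewer than $2k/t=2t$ periods, which contain fewer than $2k$ windows.
\end{itemize}
At least $b/40-84k\ge k$ windows remain, and we use them as the list of $v$. The vertices of the current level that have $c$ in their list induce a $k$-choosable graph. Take a proper colouring of it from these lists of windows, and let $w_j(v,c)$ be the window given to $v$.

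The first, second and fourth rules ensure~\ref{R1}, \ref{R2} and~\ref{R4}. Property~\ref{R3} holds along edges within a level because the colouring is proper. It holds along edges between consecutive levels because their ends use different blocks. It holds along far edges by the third rule.
\end{proof}

We now choose proper colourings $\phi_i$ of $G$, for $i\in I$, one at a time. If $i$ lies in the window $w$, then the list of $v$ is
\[
A'(v,w)\cap T(v,p(w))
\]
with the colours that $v$ has already received removed. The pools of $v$ are disjoint, so only the earlier indices of the period $p(w)$ can remove a colour, and there are fewer than $k$ of them. By~\ref{R5} at least $k$ colours remain, and so $\phi_i$ exists. For each $v$, the colours $\phi_i(v)$ with $i\in I$ are distinct.

Let $H_v$ consist of
\begin{itemize}
\item the \emph{chosen} cells $(i,\phi_i(v))$ for $i\in I$, and
\item the \emph{surviving} cells: those $(i,c)$ such that $i$ lies in a window that $v$ reserves for $c$, and $\phi_i(u)\ne c$ for every parent $u$ of $v$.
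\end{itemize}
The chosen cells form a matching that covers $I$, which gives~\ref{A2}.

For~\ref{A1}, let $uv$ be an edge, and consider a cell $(i,c)$ with $i$ in the window $w$. It is not chosen at both ends, as $\phi_i$ is proper. It does not survive at both ends, by~\ref{R3}. Suppose finally that it is chosen at $v$ and survives at $u$. Then $c\in A'(v,w)$, and $u$ reserves $w$ for $c$. If $uv$ is near, this contradicts Claim~\ref{clm:split}. If $u$ is a parent of $v$, it contradicts the definition of $A'(v,w)$. If $v$ is a parent of $u$, it contradicts the definition of a surviving cell.

For~\ref{A3}, suppose that $v$ reserves $w$ for $c$. A parent $u$ can have $\phi_i(u)=c$ for some $i\in w$ only if $c\in T(u,p(w))$, and it does so for at most one $i$. By~\ref{R4}, at least $t/2$ of the $t$ cells $(i,c)$ with $i\in w$ survive at $v$. Now let $X\subseteq L(v)$ with $|X|\le k$, and let $n_j$ be the number of distinct windows $w_j(v,c)$ with $c\in X$. By~\ref{R2} we have $n_1n_2\ge|X|$. These $n_1+n_2$ windows are disjoint, and each contains at least $t/2$ neighbours of $X$ in $H_v$. The number of neighbours of $X$ is therefore at least
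\[
\frac t2(n_1+n_2)\ge t\sqrt{n_1n_2}\ge\sqrt{k|X|}\ge|X| .\qedhere
\]
\end{proof}

\section{Concluding remarks}

Theorem~\ref{thm:main} leaves a factor of order $\sqrt k\log k$ between the general upper bound and Conjecture~\ref{conj:main}. We close with three directions for further work.

\begin{itemize}
\item \emph{The exponent.} Is $\chi^\star_\ell(G)\le k^{1+o(1)}$ for all $k$-choosable $G$? Our construction needs at least $k$ windows, so that choosability can be applied to them. A pool must contain $k$ colours, so $k$ parents can threaten about $k^2/m$ cells of a window, and the window must be longer than this. These two requirements force $m$ to be at least of order $k^{3/2}$. A smaller exponent therefore needs a different construction.

\item \emph{Multicolouring.} The far edges are costly because each $\phi_i$ is chosen on the whole graph at once, after all reservations are in place. It would help to colour one level at a time, which calls for separating the lists of consecutive levels. Does every $k$-choosable bipartite graph, given lists of size $k^{1+o(1)}$, have sublists of size $k$ that are disjoint along every edge?

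\item \emph{Correspondence packing.} The analogue of Conjecture~\ref{conj:main} for correspondence colouring is known up to a logarithmic factor~\cite{CCDK}. Our method does not improve on this, because a general correspondence-cover has no labelling of the kind required by Theorem~\ref{thm:lines}.
\end{itemize}

\end{document}
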